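\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Open Problem}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\DeclareMathOperator{\gap}{gap}

\title{Words with factor complexity $(k-1)n+1$\\ and small critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(k)$ be the infimum of the critical exponents of the infinite words with factor complexity $(k-1)n+1$. Carpi and de Luca found $T(2)$, and in 2025 Currie found $T(3)$. We prove that
$$1+\frac{2}{k-1}\le T(k)\le 1+\frac{\varphi^2}{k}+O(k^{-3/2}),$$
where $\varphi$ is the golden ratio, and that square-free words of this complexity exist for every $k\ge5$. The lower bound comes from a general inequality: an infinite word with critical exponent $E$ has at least $2(n-1)/(E-1)$ factors of length $n$, for every $n$. The upper bound comes from codings of a rotation, and we show that among such codings the constant $\varphi^2$ is optimal.
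\end{abstract}

\section{Introduction}

An infinite word over a finite alphabet must repeat its factors, and its critical exponent measures how closely a factor can be followed by a copy of itself. (Section~\ref{prelim} has the definitions.) By Dejean's theorem \cite{dejean,CR,rao}, the least critical exponent over $k\ge5$ letters is $1+1/(k-1)$. The corresponding minimum has been studied for Sturmian words \cite{CdL}, balanced words \cite{RSV}, episturmian words \cite{DPepi} and rich words \cite{DMP}. Shallit and Shur \cite{SS} proposed restricting the factor complexity instead. We study the following case of their problem:

\begin{quote}
How small can the critical exponent of a word with factor complexity $(k-1)n+1$ be?
\end{quote}

This is the complexity of Sturmian words when $k=2$. In general it is the complexity of Arnoux--Rauzy words, of codings of regular interval exchanges, and of dendric words over $k$ letters. Let $T(k)$ denote the infimum in question, and let $\varphi=(1+\sqrt5)/2$. Carpi and de Luca \cite{CdL} showed that $T(2)=2+\varphi$. Currie \cite{currie}, confirming a conjecture of Shallit and Shur by a computer-generated case analysis, showed that $T(3)=2.48087\cdots$. He presented these two values as the first cases of a Dejean-type theorem, and asked about $k\ge4$.

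For Arnoux--Rauzy words in the strict sense, Dvo\v{r}\'akov\'a and Pelantov\'a \cite{DPepi} proved that the least critical exponent exceeds $3$ for every $k$. For the full class, we know of no earlier proof that $T(k)<2$ for even one $k$, and of no general lower bound better than Dejean's.

Here we show that $T(k)$ tends to $1$ at the same rate as Dejean's threshold, but with a larger constant:
$$2\le\liminf_{k\to\infty}k\,(T(k)-1)\le\limsup_{k\to\infty}k\,(T(k)-1)\le\varphi^2=2.618\cdots.$$
The same holds for dendric words and for interval exchanges. For codings of rotations we prove that the limit exists and equals $\varphi^2$. For the full class the two constants do not meet, and we do not find the exact value of $T(k)$ for any $k\ge4$. None of our proofs uses a computer.

The lower bound applies to every infinite word and to each factor length separately. We start from the principle behind Kac's lemma \cite{kac}: the mean return time of the factors of length $n$ is at most the number of such factors. We then show that an early return at one position forces late returns at nearby positions.

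The upper bound uses the golden rotation, with the circle cut at the points of a fractional ideal $\beta^{-1}\mathbb Z[\varphi]$. The closest earlier constructions are colourings of the Fibonacci word. Rampersad, Shallit and Vandomme \cite{RSV} found a four-letter colouring with critical exponent $1+\varphi/2$. Dvo\v{r}\'akov\'a and Pelantov\'a \cite{DPcol} bounded the asymptotic critical exponent of a family of colourings which corresponds, up to a unit, to taking $\beta$ to be a power of $2$. Those colourings do not have the complexity we need. We allow general $\beta$ and give each interval its own letter. This yields complexity exactly $(k-1)n+1$, and controls the short repetitions as well as the long ones. The geometric fact behind the construction is that the golden lattice has no large empty rectangles, which is familiar from work on dispersion \cite{KW}.

\section{Word preliminaries}\label{prelim}

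Let $\Sigma_k=\{0,1,\ldots,k-1\}$. Infinite words $\mathbf w=w_0w_1w_2\cdots$ are written in bold and are always over a finite alphabet. A \emph{factor} of $\mathbf w$ is a word $w_tw_{t+1}\cdots w_{t+n-1}$, and this factor \emph{occurs} at position $t$. The \emph{factor complexity} $p_{\mathbf w}(n)$ is the number of distinct factors of length $n$.

The word $\mathbf w$ is \emph{uniformly recurrent} if each of its factors occurs infinitely often with bounded gaps. For every infinite word $\mathbf w$ there is a uniformly recurrent word all of whose factors are factors of $\mathbf w$; see \cite[Chapter 1]{furstenberg}.

Let $m,n\ge1$. We say that $\mathbf w$ has an \emph{$(m,n)$-repeat} if some factor of length $n$ occurs at two positions that differ by $m$. Equivalently, $\mathbf w$ has a factor of length $m+n$ with period $m$. The \emph{critical exponent} and the \emph{asymptotic critical exponent} are
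\begin{align*}
E(\mathbf w)&=1+\sup\{n/m:\mathbf w\text{ has an $(m,n)$-repeat}\},\\
E^*(\mathbf w)&=1+\lim_{\ell\to\infty}\sup\{n/m:\mathbf w\text{ has an $(m,n)$-repeat with }m\ge\ell\}.
\end{align*}
Thus $E^*(\mathbf w)\le E(\mathbf w)$, and $\mathbf w$ is square-free if $E(\mathbf w)<2$.

Let $L>0$ be real and let $c\ge0$ be an integer. Call $\mathbf w$ \emph{$(L,c)$-sparse} if every $(m,n)$-repeat of $\mathbf w$ satisfies
$$m\ge L(n-c).$$
So $\mathbf w$ is $(L,0)$-sparse exactly when $E(\mathbf w)\le1+1/L$.

If $E^*(\mathbf w)<1+1/L$, then $\mathbf w$ is $(L,c)$-sparse for some $c$. To see this, choose $\ell$ so that $n<m/L$ for all repeats with $m\ge\ell$. An $(m,n)$-repeat with $m<\ell$ and $n>(\ell-1)m$ gives an $(\ell m,n-(\ell-1)m)$-repeat. Hence all repeats with $m<\ell$ have $n<\ell^2(1+1/L)$, and any $c$ above this bound will do.

We identify the circle $\mathbb T=\mathbb R/\mathbb Z$ with $[0,1)$, and write $\|y\|$ for the distance from $y$ to the nearest integer. For a finite non-empty set $Y\subset\mathbb T$, the \emph{gaps} of $Y$ are the components of $\mathbb T\setminus Y$, and $\gap(Y)$ is the length of the longest one. Given an irrational $\alpha$, the \emph{orbit} of $y$ is $y+\mathbb Z\alpha\subset\mathbb T$, and for $A\subset\mathbb T$ we put
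$$A_n=\bigcup_{t=0}^{n-1}(A-t\alpha).$$

Let $B\subset\mathbb T$ be a set of $k$ points which includes $0$ and $-\alpha$. It cuts $[0,1)$ into intervals $I_0,\ldots,I_{k-1}$, closed on the left and open on the right, which we number from left to right. The \emph{coding} of $x\in\mathbb T$ is the word $\mathbf w$ with $w_t=a$ whenever $x+t\alpha\in I_a$. We call such a word a \emph{$k$-ary rotation word}. The binary rotation words are Sturmian.

Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers. We use the following classical facts, valid for $i\ge2$.
\begin{itemize}
\item[(F1)] We have $\sqrt5F_i\ge\varphi^i-\varphi^{-i}$ and $F_{i+1}-1<\varphi F_i$.
\item[(F2)] If $1\le m<F_{i+1}$, then $\|m\varphi\|\ge\|F_i\varphi\|=\varphi^{-i}$; see \cite[Chapter I]{cassels}.
\item[(F3)] Any $F_{i+1}$ consecutive multiples of $\varphi$ cut $\mathbb T$ into arcs of lengths $\varphi^{-i}$ and $\varphi^{-i+1}$. This is a case of the three distance theorem \cite{AB}.
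\end{itemize}
For $\xi=u+v\varphi$ with $u,v\in\mathbb Q$, the conjugate of $\xi$ is $\bar\xi=u+v(1-\varphi)$. Note that $\xi-\bar\xi=v\sqrt5$.

\section{Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
For every $k\ge2$ we have $T(k)\ge1+2/(k-1)$. As $k\to\infty$,
$$T(k)\le1+\frac{\varphi^2}{k}+O(k^{-3/2}).$$
For every $k\ge5$ there is a square-free word with factor complexity $(k-1)n+1$.
\end{theorem}

The proof has two ingredients. The first concerns arbitrary words.

\begin{theorem}[Complexity Theorem]\label{complexity}
If $\mathbf w$ is $(L,c)$-sparse, then $p_{\mathbf w}(n)\ge2L(n-1-c)$ for all $n\ge1$. Consequently every infinite word $\mathbf w$ satisfies
$$p_{\mathbf w}(n)\ge\frac{2(n-1)}{E(\mathbf w)-1}\quad\text{for all }n\ge1,
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{p_{\mathbf w}(n)}{n}\ge\frac{2}{E^*(\mathbf w)-1}.$$
\end{theorem}

Here $2/0$ is read as $\infty$, and a fraction with denominator $\infty$ is read as $0$.

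\begin{theorem}[Construction Theorem]\label{construction}
For each $k\ge5$ there is a $k$-ary rotation word $\mathbf w_k$ with factor complexity $(k-1)n+1$ such that
$$E(\mathbf w_k)\le1+\frac{\varphi}{2}\qquad\text{and}\qquad E(\mathbf w_k)\le1+\frac{\varphi^2}{k}+O(k^{-3/2}).$$
\end{theorem}

\begin{proof}[Proof of main theorem]
If $\mathbf w$ has complexity $(k-1)n+1$, then $p_{\mathbf w}(n)/n\to k-1$. The complexity theorem gives $E(\mathbf w)\ge E^*(\mathbf w)\ge1+2/(k-1)$. The other two assertions follow from the construction theorem, since $\varphi/2<1$.
\end{proof}

\begin{remark}
In the words $\mathbf w_k$ that we construct, the $k-1$ non-zero points of $B$ lie in distinct orbits. So $\mathbf w_k$ is the coding of a regular exchange of $k$ intervals. Such codings are dendric, and dendric words over $k$ letters have complexity $(k-1)n+1$ \cite{tree,iet}. The main theorem therefore remains true when restricted to either of these two classes.
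\end{remark}

\section{Return times and rotations}\label{lemmas}

This section lists the lemmas we need. Their proofs are in Section~\ref{proofs}.

In the first three lemmas, $\mathbf w$ is a uniformly recurrent $(L,c)$-sparse word, and $n$ is a fixed integer such that
$$\nu=n-1-c\ge1.$$
Let $u_t$ be the factor of length $n$ at position $t$. The \emph{return time} $r_t$ is the least $m\ge1$ with $u_{t+m}=u_t$. By uniform recurrence, $R=\max_tr_t$ is finite. The \emph{height} of position $t$ is $h_t=r_t/L$.

A \emph{block} is a set of consecutive positions. For $s\ne t$, let $d(s,t)=|s-t|-1$ be the number of positions strictly between $s$ and $t$.

\begin{lemma}[Averaging Lemma]\label{averaging}
For every $P\ge1$ we have $\sum_{t<P}r_t\le p_{\mathbf w}(n)(P+R)$.
\end{lemma}

\begin{lemma}[Spacing Lemma]\label{spacing}\mbox{}
\begin{enumerate}
\item If a block of $b\ge1$ positions has constant height $h$, then $h\ge\nu+b$.
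\item If $h_s\ne h_t$, then $|h_s-h_t|\ge\nu-d(s,t)$.
\item If $h_s=h_t$ and some position between $s$ and $t$ has greater height, then $d(s,t)\ge\nu$.
\end{enumerate}
\end{lemma}

By part 2, the height jumps by at least $\nu$ whenever it changes. The next lemma says that, on average, the effect of an upward jump lasts for $\nu$ positions, unless the height comes all the way back down.

\begin{lemma}[Valley Lemma]\label{valley}
Let $I$ be a block of $b\le\nu$ positions, and let $s$ be the position just before or just after $I$. If $h_t>h_s$ for all $t\in I$, then
$$\sum_{t\in I}h_t\ge b(h_s+\nu).$$
\end{lemma}

The other three lemmas concern rotations.

\begin{lemma}[Coding Lemma]\label{coding}
Let $\alpha$ be irrational. Let $A\subset\mathbb T$ contain $0$ and consist of at most $k-1$ points, lying in distinct orbits. Then there is a $k$-ary rotation word with factor complexity $(k-1)n+1$ in which every $(m,n)$-repeat satisfies
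$$\|m\alpha\|<\gap(A_n).$$
\end{lemma}

\begin{lemma}[Rectangle Lemma]\label{rectangle}
For all real $a,b$ and every integer $i$, there is an $\eta\in\mathbb Z[\varphi]$ with
$$a\le\eta\le a+\varphi^{-i}\qquad\text{and}\qquad b\le\bar\eta\le b+\varphi^{i+2}.$$
\end{lemma}

\begin{lemma}[Ideal Lemma]\label{ideal}
Let $\alpha=\varphi$. Let $\beta\in\mathbb Z[\varphi]$ satisfy $\beta\ge1$ and $\bar\beta>0$. There is a set $A\subset\mathbb T$ containing $0$ and consisting of $\beta\bar\beta$ points in distinct orbits, such that for all integers $n\ge1$ and $i$,
$$\sqrt5\,n>\frac{\varphi^{i+2}}{\bar\beta}+\varphi^{-i}\quad\Longrightarrow\quad\gap(A_n)\le\varphi^{-i}.$$
\end{lemma}

\section{Proof of the complexity theorem}

\begin{proof}[Proof of the complexity theorem]
The two consequences follow from the first assertion and the remarks on sparse words in Section~\ref{prelim}.

For the first assertion, we may assume that $\nu=n-1-c\ge1$. We may also assume that $\mathbf w$ is uniformly recurrent, since passing to a word with fewer factors preserves sparseness and does not increase the complexity. We show that the mean height is at least $2\nu$.

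Call a position \emph{low} if its height is less than $2\nu$. By part 1 of the spacing lemma, every height exceeds $\nu$. Two low heights therefore differ by less than $\nu$, and by part 2, adjacent low positions have equal heights. Call a maximal block of low positions a \emph{dip}. A dip has constant height $\nu+x$, where $0<x<\nu$; we call $x$ its \emph{parameter}. By part 1, it has at most $x$ positions. Hence its \emph{deficit}, the sum of $2\nu-h_t$ over its positions, is at most
$$x(\nu-x)\le\nu^2/4.$$

Consider two consecutive dips, and let $G$ be the block of positions between them. Every position in $G$ has height at least $2\nu$. Name the parameters of the two dips $x$ and $y$, so that $x\ge y$; the dip with parameter $x$ may lie on either side of $G$. We have
$$|G|\ge\nu-(x-y).$$
This follows from part 2 of the spacing lemma if $x>y$, and from part 3 if $x=y$.

Put $b=\min(|G|,\nu)$, so that $b\ge\nu-x+y$. Apply the valley lemma to the $b$ positions of $G$ nearest to the dip with parameter $x$. Their heights sum to at least $b(2\nu+x)$. Therefore
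$$\sum_{t\in G}(h_t-2\nu)\ge bx\ge x(\nu-x+y).$$
Now
$$2x(\nu-x+y)-x(\nu-x)-y(\nu-y)=(x-y)(\nu-x+y)+2y^2\ge0.$$
So the excess of $G$ over height $2\nu$ is at least half the sum of the deficits of the two dips next to it.

Fix $P\ge1$ and consider the dips that meet $[0,P)$. The blocks between consecutive ones lie in $[0,P)$. They pay for all the deficits, except for half the deficit of the first dip and half that of the last. Every remaining position in $[0,P)$ has height at least $2\nu$. Thus
$$\sum_{t<P}h_t\ge2\nu P-\nu^2/4.$$
By the averaging lemma, $p_{\mathbf w}(n)(P+R)\ge L(2\nu P-\nu^2/4)$. Letting $P\to\infty$ gives $p_{\mathbf w}(n)\ge2L\nu$.
\end{proof}

\section{Proof of the construction theorem}

\begin{proof}[Proof of the construction theorem]
Let $\alpha=\varphi$. We construct one word for each bound, and take $\mathbf w_k$ to be whichever has the smaller critical exponent. (For the finitely many $k$ where the second construction does not apply, we take the first word.)

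Given an $(m,n)$-repeat, we let $i\ge2$ be the integer with $F_i\le m<F_{i+1}$. By (F2), every repeat in a word supplied by the coding lemma satisfies
\begin{equation}\label{biggap}
\gap(A_n)>\varphi^{-i}.
\end{equation}

\medskip\noindent\emph{The first bound.}
Apply the coding lemma to
$$A=\left\{0,\ \frac12,\ \frac\varphi2,\ \frac{1+\varphi}2\right\}\subset\mathbb T.$$
These $4\le k-1$ points lie in distinct orbits, since no two of them differ by an element of $\mathbb Z[\varphi]$. The preimage of $A_n$ in $\mathbb R$ is
$$\left\{\tfrac12(u+v\varphi):u,v\in\mathbb Z,\ -2n+2\le v\le1\right\}.$$
So $\gap(A_n)$ is half the longest gap left by $2n$ consecutive multiples of $\varphi$. If $2n\ge F_{i+1}$, then (F3) gives $\gap(A_n)\le\varphi^{-i+1}/2<\varphi^{-i}$, contrary to (\ref{biggap}). Hence by (F1) every repeat has
$$2n\le F_{i+1}-1<\varphi F_i\le\varphi m.$$
The critical exponent is thus at most $1+\varphi/2$.

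\medskip\noindent\emph{The second bound.}
Put $K=k-1$. Choose the integer $j$ with $\sqrt K\le\varphi^j<\varphi\sqrt K$, and let $y=K/(1+\varphi^{-j})$. By the rectangle lemma there is a $\beta\in\mathbb Z[\varphi]$ with
$$1\le\beta\le1+\varphi^{-j}\qquad\text{and}\qquad y-\varphi^{j+2}\le\bar\beta\le y.$$
Then $\beta\bar\beta\le K$, and
$$\bar\beta\ge K-K\varphi^{-j}-\varphi^{j+2}\ge K-6\sqrt K.$$
We may suppose that $k$ is large enough that $\bar\beta\ge3$. Apply the coding lemma to the set $A$ given by the ideal lemma. By (\ref{biggap}), every repeat in the resulting word satisfies
\begin{equation}\label{nbound}
\sqrt5\,n\le\frac{\varphi^{i+2}}{\bar\beta}+\varphi^{-i}.
\end{equation}
Since $n\ge1$ and $\sqrt5-\varphi^{-i}>1$, this forces $\varphi^{i+2}>\bar\beta$. Hence $\varphi^{-2i}<\varphi^4/\bar\beta^2<7/\bar\beta^2$.

By (F1) we have $\sqrt5\,m\ge\varphi^i-\varphi^{-i}$. Dividing (\ref{nbound}) by this inequality gives
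$$\frac nm\le\frac{\varphi^2/\bar\beta+\varphi^{-2i}}{1-\varphi^{-2i}}\le\frac{\varphi^2\bar\beta+7}{\bar\beta^2-7}.$$
The right side does not depend on the repeat. As $\bar\beta=k-O(\sqrt k)$, it equals $\varphi^2/k+O(k^{-3/2})$.
\end{proof}

\begin{remark}
For $k=5$, the first construction cuts $[0,1)$ at $0$, $(\varphi-1)/2$, $2-\varphi$, $1/2$ and $\varphi/2$. The coding of $0$ is
$$030420314303203043031\cdots,$$
a square-free word with factor complexity $4n+1$.
\end{remark}

\section{Proofs of Lemmas}\label{proofs}

\begin{proof}[Proof of averaging lemma]
Fix a factor $u$ of length $n$. As $t$ runs over the positions less than $P$ with $u_t=u$, the intervals $[t,t+r_t)$ are disjoint and lie in $[0,P+R)$. Their lengths thus sum to at most $P+R$. Now sum over $u$.
\end{proof}

\begin{proof}[Proof of spacing lemma]
1. Let the block start at $t$ and have return time $m=Lh$. The factor of length $n+b-1$ at $t$ occurs again at $t+m$. Hence $m\ge L(n+b-1-c)=L(\nu+b)$.

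2. Let $s<t$ and $d=d(s,t)$. We may assume that $d<\nu$. Then the occurrences of $u_s$ and $u_t$ overlap in the word $z=w_t\cdots w_{s+n-1}$, which has length $n-1-d\ge1$. As a suffix of $u_s$, the word $z$ occurs at $t+r_s$. As a prefix of $u_t$, it occurs at $t+r_t$. These two positions are distinct, so
$$|r_s-r_t|\ge L(n-1-d-c)=L(\nu-d).$$

3. Let $s<t$ and $m=r_s=r_t$, and suppose that $d(s,t)<\nu$. Then the occurrences of $u_s$ and $u_t$ overlap, so $w_j=w_{j+m}$ for all $j$ with $s\le j<t+n$. Every position between $s$ and $t$ then has return time at most $m$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of valley lemma]
We use induction on $b$, the case $b=0$ being trivial. Among the positions of least height in $I$, let $t$ be the one nearest to $s$. Put $d=d(s,t)$, so that $d<b$.

The $d$ positions between $s$ and $t$ form a block adjacent to $t$, and all of them have height greater than $h_t$. By induction their heights sum to at least $d(h_t+\nu)$. The other $b-d$ positions of $I$ have height at least $h_t$. Also, $h_t\ge h_s+\nu-d$ by part 2 of the spacing lemma. The heights in $I$ therefore sum to at least
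$$bh_t+d\nu\ge b(h_s+\nu)+d(\nu-b)\ge b(h_s+\nu).\qedhere$$
\end{proof}

\begin{proof}[Proof of coding lemma]
Adding points to $A$ cannot increase $\gap(A_n)$. So we may add points from new orbits until $|A|=k-1$. Let $B=A\cup\{-\alpha\}$, and let $\mathbf w$ be the coding of $0$. For $n\ge1$, the set $B_n=A_n\cup\{-n\alpha\}$ has exactly $(k-1)n+1$ points. It cuts $[0,1)$ into that many intervals, closed on the left, which we call cells.

We claim that two points $y<z$ of $[0,1)$ have codings with the same prefix of length $n$ if and only if $(y,z]\cap B_n=\emptyset$. This is clear for $n=1$. For $n>1$, either condition implies that $y$ and $z$ lie in the same interval $I_a$. Since $-\alpha\in B$, the rotation then translates $[y,z]$ to another subinterval of $[0,1)$. The claim follows by induction, because $B_n=B\cup(B_{n-1}-\alpha)$.

The points $t\alpha$ with $t\ge0$ are dense, so they visit every cell. Hence $p_{\mathbf w}(n)=(k-1)n+1$. In an $(m,n)$-repeat, two points $t\alpha$ and $(t+m)\alpha$ lie in the same cell. Their distance is at least $\|m\alpha\|$. It is also less than the length of the cell, which is at most $\gap(A_n)$.
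\end{proof}

\begin{proof}[Proof of rectangle lemma]
Multiplication by the unit $\varphi^{-i}$ permutes $\mathbb Z[\varphi]$ and multiplies conjugates by $(-\varphi)^i$. So it is enough to treat $i=0$.

For each integer $v$, let $\eta_v$ be the unique element of $\mathbb Z+v\varphi$ in $[a,a+1)$. Then $\eta_{v+1}-\eta_v$ is $\varphi-1$ or $\varphi-2$. Taking conjugates, $\bar\eta_{v+1}-\bar\eta_v$ is $-\varphi$ or $-\varphi^2$. The numbers $\bar\eta_v$ thus decrease from $+\infty$ to $-\infty$ in steps of at most $\varphi^2$, and one of them lies in $[b,b+\varphi^2]$.
\end{proof}

\begin{proof}[Proof of ideal lemma]
The additive group $M=\beta^{-1}\mathbb Z[\varphi]$ contains $\mathbb Z[\varphi]$ with index $\beta\bar\beta$. The elements $u+v\varphi\in M$ with $u,v\in\mathbb Q\cap[0,1)$ form a set of coset representatives. Let $A$ be their image in $\mathbb T$. Then $A$ contains $0$ and consists of $\beta\bar\beta$ points in distinct orbits. The preimage of $A_n$ in $\mathbb R$ is
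$$\{u+v\varphi\in M:u,v\in\mathbb Q,\ -(n-1)\le v<1\}.$$

Put $H=\varphi^{i+2}/\bar\beta$, and suppose that $\sqrt5\,n>H+\varphi^{-i}$. It suffices to show that every interval $[a,a+\varphi^{-i}]$ meets this preimage. Let $b=a-H+\sqrt5(n-1)$. Since $\beta\ge1$, the rectangle
$$[\beta a,\beta(a+\varphi^{-i})]\times[\bar\beta b,\bar\beta(b+H)]$$
has width at least $\varphi^{-i}$ and height $\varphi^{i+2}$. By the rectangle lemma it contains a point $(\eta,\bar\eta)$ with $\eta\in\mathbb Z[\varphi]$.

The element $\xi=\eta/\beta=u+v\varphi$ of $M$ then has $\xi\in[a,a+\varphi^{-i}]$ and $\bar\xi\in[b,b+H]$. Since $v\sqrt5=\xi-\bar\xi$, we get
$$-\sqrt5(n-1)\le v\sqrt5\le-\sqrt5(n-1)+H+\varphi^{-i}<\sqrt5.$$
So $-(n-1)\le v<1$, as required.
\end{proof}

\section{A sharp theorem for rotations and open problems}

No choice of angle or of cut points improves the constant in the construction theorem. This remains true if several arcs are allowed to carry the same letter.

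\begin{theorem}[Rotation Theorem]\label{rotation}
Let $\alpha$ be irrational. Divide $\mathbb T$ into finitely many half-open arcs whose endpoints lie in $N$ orbits, and label each arc with a letter. Let $x\in\mathbb T$, and let $w_t$ be the label of the arc containing $x+t\alpha$. Then
$$E^*(\mathbf w)\ge1+\frac{\varphi^2}{N}.$$
In particular, the infimum of the critical exponents of the $k$-ary rotation words is
$$1+\frac{\varphi^2}{k}+O(k^{-3/2}).$$
\end{theorem}

For $N=1$ this contains Vandeth's bound $2+\varphi$ for Sturmian words \cite{vandeth}. The proof counts how gaps are split by later points, in the manner of de Bruijn and Erd\H{o}s \cite{dBE}.

\begin{proof}
Suppose that $E^*(\mathbf w)<1+1/L$. We must show that $N\ge\varphi^2L$. Choose a set $A$ with one point from each of the $N$ orbits, and an integer $D$, such that $A_D$ contains all the endpoints. Then $|A_n|=Nn$ for all $n$. Let $q_j$ be the denominators of the convergents of $\alpha$, and put
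$$\delta_j=\|q_j\alpha\|,\qquad n_j=\lceil q_j/L\rceil+D.$$

Suppose that $A_{n_j}$ has a gap longer than $\delta_j$. By density there is a $t\ge0$ such that the closed arc of length $\delta_j$ joining $x+t\alpha$ to $x+(t+q_j)\alpha$ lies inside this gap. For $0\le s<n_j-D$, the translate of this arc by $s\alpha$ contains no endpoint. So $\mathbf w$ has a $(q_j,\lceil q_j/L\rceil)$-repeat. By the choice of $L$, this happens for only finitely many $j$. Thus
\begin{equation}\label{smallgap}
\gap(A_{n_j})\le\delta_j\quad\text{for all large }j.
\end{equation}
It follows that $Nn_j\delta_j\ge1$ for large $j$, and so $\liminf_jq_j\delta_j\ge L/N$.

If infinitely many partial quotients of $\alpha$ exceed $1$, then $\liminf_jq_j\delta_j\le1/\sqrt8$, by a theorem of Hurwitz and Markov \cite[Chapters I and II]{cassels}. In that case $N\ge\sqrt8\,L>\varphi^2L$.

Otherwise, for large $j$ we have $q_{j+1}=q_j+q_{j-1}$ and $\delta_{j+1}=\delta_j/\varphi$. Moreover $q_{j-1}/q_j\to1/\varphi$ and $q_j\delta_j\to1/\sqrt5$. We apply (\ref{smallgap}) at both $j$ and $j+1$. A gap of $A_{n_j}$ containing no point of $A_{n_{j+1}}$ has length at most $\delta_{j+1}$. There are at most $N(n_{j+1}-n_j)$ other gaps, and each has length at most $\delta_j=\delta_{j+1}+\delta_{j+2}$. Adding up the lengths of all $Nn_j$ gaps gives
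$$1\le Nn_j\delta_{j+1}+N(n_{j+1}-n_j)\delta_{j+2}.$$
Letting $j\to\infty$, we obtain
$$1\le\frac NL\cdot\frac{\varphi^{-1}+\varphi^{-3}}{\sqrt5}=\frac{N}{\varphi^2L}.$$
This proves the first assertion.

For a $k$-ary rotation word we have $N\le k-1$, because $0$ and $-\alpha$ share an orbit. Its critical exponent is therefore at least $1+\varphi^2/(k-1)$. The construction theorem supplies the matching upper bound.
\end{proof}

Cassaigne \cite{cassaigne} showed that a binary word can have asymptotic critical exponent $1$. By the complexity theorem, such a word has $p(n)/n\to\infty$. Our results also show how close to $1$ one can get with linear complexity.

\begin{corollary}
Let $S(C)$ be the infimum of $E^*(\mathbf u)$ over the binary words $\mathbf u$ that satisfy $\limsup_np_{\mathbf u}(n)/n\le C$. Then, as $C\to\infty$,
$$1+\frac2C\le S(C)\le1+\frac{\varphi^2}{C}+O(C^{-3/2}).$$
\end{corollary}

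\begin{proof}
The lower bound follows from the complexity theorem. For the upper bound, let $k=\lfloor C\rfloor+1$. Obtain $\mathbf u$ from $\mathbf w_k$ by replacing each letter $a\in\Sigma_k$ with the code word $110^{a+1}10^{k-a}$, which has length $q=k+4$. Then
$$p_{\mathbf u}(n)\le q\,p_{\mathbf w_k}(\lceil n/q\rceil+1)=(k-1)n+O(1)\quad\text{as }n\to\infty.$$
The factor $11$ occurs in $\mathbf u$ exactly at the multiples of $q$. So in an $(m,n)$-repeat of $\mathbf u$ with $n>q$, the number $m$ is a multiple of $q$. The repeated factor contains at least $n/q-2$ whole code words, and hence $n/q-2\le(E(\mathbf w_k)-1)m/q$. Thus all repeats of $\mathbf u$ satisfy $n\le(E(\mathbf w_k)-1)m+2q$, which gives $E^*(\mathbf u)\le E(\mathbf w_k)$.
\end{proof}

The main question left open is the constant.

\begin{problem}
Does $k\,(T(k)-1)$ converge? Can words other than codings of rotations achieve a constant smaller than $\varphi^2$?
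\end{problem}

\begin{problem}
Does every coding $\mathbf w$ of a regular exchange of $k$ intervals satisfy $E^*(\mathbf w)\ge1+\varphi^2/(k-1)$?
\end{problem}

Words with complexity $(k-1)n+1$ must contain squares when $k=2$ or $k=3$ \cite{CdL,currie}, and can avoid them when $k\ge5$. Our results give only $T(4)\ge5/3$ in the one remaining case.

\begin{problem}
Is there a square-free word with factor complexity $3n+1$?
\end{problem}

\end{document}
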